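\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\wh}{\widehat}
\newcommand{\inv}{^{-1}}
\newcommand{\p}{\varphi}
\newcommand{\alg}{\mathrm{alg}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\title[The Milan--Steinberg crossed product theorems]{Short proofs of the Milan--Steinberg crossed product theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two theorems of Milan and Steinberg relating inverse semigroup $C^*$-algebras to crossed products. The first writes the full and reduced algebras of a strongly $0$-$E$-unitary inverse semigroup as partial crossed products. The second says that a locally idempotent pure homomorphism $S\to T$ satisfying the Khoshkam--Skandalis condition makes the universal groupoid of $S$ Morita equivalent to a groupoid of germs $T\ltimes X$. Our main observation is that $X$ can be written down inside the shift on $\{0,1\}^{E(S)\times T}$. This removes the need for a quotient construction, for a theorem on cocycles, and for the universal groupoid of $T$.
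\end{abstract}
\maketitle

\section{Introduction}

McAlister's $P$-theorem rebuilds an $E$-unitary inverse semigroup from a group and a semilattice. Milan and Steinberg~\cite{MS} proved two counterparts of it for operator algebras. Their \emph{partial crossed product theorem} identifies the universal groupoid $\mathscr G(S)$ of an $E$-unitary or strongly $0$-$E$-unitary inverse semigroup with the groupoid of a partial group action, and identifies $C^*(S)$ and $C^*_r(S)$ with the corresponding crossed products. Their \emph{Morita equivalence theorem} starts from a locally idempotent pure homomorphism $\p\colon S\to T$ subject to a finiteness condition. It produces an action of $T$ on a locally compact Hausdorff space $X$ for which $T\ltimes X$ is Morita equivalent to $\mathscr G(S)$.

The second theorem has much the longer proof. Its method goes back to Khoshkam and Skandalis~\cite{KS}, who treated cocycles with values in a group, and is closely related to Abadie's enveloping actions~\cite{AbEnv}. One obtains $X$ as a quotient space, and then has to show that the quotient map is open and the equivalence relation closed. To carry this out for an inverse semigroup $T$, Milan and Steinberg prove a factorization theorem for morphisms of locally compact groupoids, identify $\mathscr G(T)$-spaces with certain $T$-spaces, construct a continuous functor $\mathscr G(S)\to\mathscr G(T)$, and show that it is closed, transverse and faithful \cite[6.3--6.8 and 6.11--6.13]{MS}. Norling's later treatment of a special case~\cite{Nor} also rests on the cocycle theorem of~\cite{KS}. We know of no other proof of the general statement.

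In Section~3 we prove the partial crossed product theorem, treating the $E$-unitary, strongly $0$-$E$-unitary and tight cases together and without Rees quotients. As in Li's version~\cite{Li}, the group need not be the universal one. For the groupoid isomorphism we write out the argument of de Castro and Kang \cite[Theorem~3.9]{CK}; see also~\cite{BK}. The descriptions of $C^*(S)$ and $C^*_r(S)$ then come from one norm estimate and one comparison of states, with no use of groupoid $C^*$-algebras. The tools here are familiar. The estimate is standard for graded algebras~\cite{ExBook}, and principal characters are used in the same way in~\cite{Pat,KS}. According to~\cite{MS}, Milan's thesis already contains a direct proof for the full algebra of an $E$-unitary semigroup.

The main simplification is in Section~4, where we prove the Morita equivalence theorem. To a character $y$ of $E=E(S)$ we attach the set of pairs $(e,t)$ such that some $s$ with $\p(s)\leq t$ moves $y$ into the domain of $e$. The space $X$ consists of the nonempty shifts of these sets. Being a subspace of $\{0,1\}^{E\times T}$, it is Hausdorff and the shifts are continuous on it. Three short lemmas then allow us to check the Morita equivalence from its definition. Only the final passage from groupoids to $C^*$-algebras uses quoted theorems, and they are the general ones on which~\cite{MS} also relies. Coding a point by its itinerary is the basic device of symbolic dynamics, and for partial actions it appears in the form of the partial Bernoulli action~\cite{ELQ,ExBook}. The construction is also in the spirit of the proofs of the $P$-theorem by Schein~\cite{Sch} and Steinberg~\cite{StP}, which use translates of concrete sets in place of a quotient.

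\section{Preliminaries}

All groups and semigroups are countable. We refer to~\cite{Law} for inverse semigroups and to~\cite{Ex,Pat} for their groupoids. \'Etale groupoids have locally compact Hausdorff unit spaces but need not be Hausdorff.

Throughout, $S$ is an inverse semigroup with zero, $E$ is its semilattice of idempotents, and $S^\times=S\setminus\{0\}$. Representations of $S$ send $0$ to $0$. This loses no generality: to recover the usual groupoid and algebras of an arbitrary inverse semigroup, adjoin a new zero to it. The algebra $C^*(S)$ is universal for $*$-representations of $S$. The algebra $C^*_r(S)$ is its image under the representation $\Lambda$ on $\ell^2(S^\times)$ given on the standard basis by $\Lambda_s\xi_u=\xi_{su}$ if $s^*su=u$, and $\Lambda_s\xi_u=0$ otherwise.

A \emph{partial homomorphism} to an inverse semigroup $T$ is a map $\p\colon S^\times\to T$ with $\p(ss')=\p(s)\p(s')$ whenever $ss'\neq0$. It preserves inverses, idempotents and the natural partial order. An ordinary homomorphism becomes a partial one when a zero is adjoined to its domain. We call $\p$ \emph{idempotent pure} if $s$ is idempotent whenever $\p(s)$ is, and \emph{locally idempotent pure} if this holds for all nonzero $s$ in $\bigcup_{e\in E}eSe$. The semigroup $S$ is \emph{strongly $0$-$E$-unitary} if it has an idempotent pure partial homomorphism to a group. In that case the partial homomorphism to its universal group is idempotent pure, since all others factor through it. An inverse semigroup is \emph{$E$-unitary} if the homomorphism onto its maximal group image is idempotent pure.

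An \emph{action} of an inverse semigroup on a space $Y$ is a homomorphism into the semigroup of homeomorphisms between open subsets of $Y$, whose domains cover $Y$. We write $Y_e$ for the domain of an idempotent $e$, so that $sy$ is defined exactly when $y\in Y_{s^*s}$. The \emph{groupoid of germs} $S\ltimes Y$ has arrows $[s,y]$ from $y$ to $sy$, where $[s,y]=[s',y]$ if $uy$ is defined for some $u\leq s,s'$. The product is $[s',sy][s,y]=[s's,y]$. Thus $[s,y]$ is a unit if and only if $y\in Y_e$ for some idempotent $e\leq s$. The sets
\[
(s,U)=\{[s,y]\mid y\in U\},\qquad U\subseteq Y_{s^*s}\text{ open},
\]
form a basis for the topology. The domain and range maps $d,r$ send each of them homeomorphically onto an open set.

Let $\wh E\subseteq\{0,1\}^E$ be the space of nonzero homomorphisms $y\colon E\to\{0,1\}$ with $y(0)=0$. The sets $D(e)=\{y\mid y(e)=1\}$ are compact and open. Identifying $e$ with the characteristic function of $D(e)$ gives $C^*(E)=C_0(\wh E)$. The formula $(sy)(e)=y(s^*es)$, for $y\in D(s^*s)$, defines an action of $S$, and $\mathscr G(S)=S\ltimes\wh E$ is the \emph{universal groupoid}.

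From now on $Y$ is a closed invariant subspace of $\wh E$. The sets $Y_e=Y\cap D(e)$ are compact and open in $Y$, they cover $Y$, and they separate its points. Since $Y_0=\emptyset$, \emph{a product that is defined at some point of $Y$ is nonzero}, so partial homomorphisms are multiplicative on it. We use this without further comment. The main examples are $Y=\wh E$ and Exel's tight spectrum $Y=\wh E_{\mathrm{tight}}$, for which $S\ltimes Y$ is the tight groupoid $\mathscr G_{\mathrm{tight}}(S)$ of~\cite{Ex}.

A \emph{partial action} of a group $G$ on $Y$ is a family of homeomorphisms $\theta_g\colon U_{g\inv}\to U_g$ between open sets such that $\theta_1=\mathrm{id}_Y$, $\theta_{g\inv}=\theta_g\inv$, and $\theta_{gh}$ extends $\theta_g\theta_h$. Its groupoid is the subspace $G\ltimes Y=\{(g,y)\mid y\in U_{g\inv}\}$ of $G\times Y$, with product $(g,\theta_hy)(h,y)=(gh,y)$. Put $A=C_0(Y)$, $A_g=C_0(U_g)$, and $\tau_g(a)=a\circ\theta_g\inv$ for $a\in A_{g\inv}$. The $*$-algebra $A\rtimes_{\alg}G=\bigoplus_g A_g\delta_g$ has operations
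\[
(a\delta_g)(b\delta_h)=\tau_g(\tau_{g\inv}(a)b)\delta_{gh},\qquad
(a\delta_g)^*=\tau_{g\inv}(a^*)\delta_{g\inv}.
\]
Its enveloping $C^*$-algebra is $A\rtimes G$. Each $y\in Y$ gives a state $\omega_y(\sum a_g\delta_g)=a_1(y)$ of $A\rtimes G$, with GNS representation $\pi_y$. The reduced crossed product $A\rtimes_rG$ is the image of $A\rtimes G$ under the regular representation induced from any faithful representation of $A$; see~\cite{McC,ExBook}. Evaluation at $y$ induces $\pi_y$, and therefore
\begin{equation}\label{reduced}
A\rtimes_rG\cong\Bigl(\bigoplus_{y\in Z}\pi_y\Bigr)(A\rtimes G)\quad\text{for every dense }Z\subseteq Y.
\end{equation}

A continuous functor $\alpha\colon\mathscr G\to\mathscr H$ between \'etale groupoids is a \emph{weak equivalence} if the following conditions hold.
\begin{itemize}
\item[(W1)] The map $\overline\alpha(\gamma)=(r(\gamma),d(\gamma),\alpha(\gamma))$ is a homeomorphism of $\mathscr G$ onto
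\[
K=\{(z,y,h)\in\mathscr G^0\times\mathscr G^0\times\mathscr H\mid r(h)=\alpha(z),\ d(h)=\alpha(y)\}.
\]
\item[(W2)] The map $(y,h)\mapsto d(h)$ from $\{(y,h)\in\mathscr G^0\times\mathscr H\mid\alpha(y)=r(h)\}$ to $\mathscr H^0$ is open and onto.
\end{itemize}
In this situation $\mathscr G$ and $\mathscr H$ are Morita equivalent, by the definition of that term in~\cite{MS}.

The following standard results serve only to translate statements about groupoids into statements about $C^*$-algebras.

\begin{Thm}\label{quoted}
Let all spaces and groupoids below be second countable, and let $X$ be locally compact Hausdorff.
\begin{enumerate}
\item One has $C^*(S)\cong C^*(\mathscr G(S))$ and $C^*_r(S)\cong C^*_r(\mathscr G(S))$ \cite{Pat,KS}.
\item For an action of an inverse semigroup $T$ on $X$, one has $C^*(T\ltimes X)\cong C_0(X)\rtimes T$ \cite[Theorem~9.8]{Ex}. The same holds for a partial action of a group \cite{AbGpd}. For a global action of a group it also holds for the reduced algebras.
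\item If there is a weak equivalence between two \'etale groupoids, then their full $C^*$-algebras are strongly Morita equivalent \cite{Ren,MW}. If the groupoids are Hausdorff, the same is true of their reduced $C^*$-algebras \cite{SW}.
\end{enumerate}
\end{Thm}

In (1), our convention on zero removes an isolated point from Paterson's groupoid and a direct summand $\mathbb C$ from each algebra.

\section{The $C^*$-algebras of a strongly $0$-$E$-unitary inverse semigroup}

Fix an idempotent pure partial homomorphism $\sigma\colon S^\times\to G$ to a group. Taking $G$ to be the maximal group image or the universal group, the results of this section give \cite[3.2--3.5 and 5.1--5.3]{MS}. (We read \cite[Theorem~5.2]{MS} with the hypotheses of the theorem preceding it, as is intended there.)

\begin{Thm}\label{groupoid}
There is a partial action $\theta$ of $G$ on $Y$ with $U_g=\bigcup_{\sigma(s)=g}Y_{ss^*}$ and with $\theta_{\sigma(s)}y=sy$ whenever $sy$ is defined. The map $[s,y]\mapsto(\sigma(s),y)$ is an isomorphism of topological groupoids $S\ltimes Y\to G\ltimes Y$. In particular, $S\ltimes Y$ is Hausdorff.
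\end{Thm}

\begin{proof}
Comparable elements of $S^\times$ have the same image in $G$, so $c[s,y]=\sigma(s)$ is a well-defined functor. Its fibres $B_g=c\inv(g)$ are open, and $B_1$ is the unit space because $\sigma$ is idempotent pure. If $\gamma,\eta\in B_g$ have the same domain, then $\gamma\eta\inv\in B_1$, and so $\gamma=\eta$. The same holds for ranges. Hence $d$ and $r$ map $B_g$ homeomorphically onto the open sets $U_{g\inv}$ and $U_g$.

Put $\theta_g=r\circ(d|_{B_g})\inv$. The relations $B_1=Y$, $B_{g\inv}=B_g\inv$ and $B_gB_h\subseteq B_{gh}$ show that $\theta$ is a partial action. The functor $(c,d)$ maps each open set $B_g$ homeomorphically onto the open set $\{g\}\times U_{g\inv}$, so it is an isomorphism.
\end{proof}

Together with Theorem~\ref{quoted}(2), this settles the tight case.

\begin{Cor}
One has $\mathscr G_{\mathrm{tight}}(S)\cong G\ltimes\wh E_{\mathrm{tight}}$ and $C^*(\mathscr G_{\mathrm{tight}}(S))\cong C_0(\wh E_{\mathrm{tight}})\rtimes G$.
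\end{Cor}

Now take $Y=\wh E$, so that $A=C^*(E)$. For $\sigma(s)=g$ and $e\leq s^*s$ we have $\tau_g(e)=ses^*$. The span of $\{ss^*\mid\sigma(s)=g\}$ is stable under multiplication by $E$, because $ess^*=(es)(es)^*$. Its closure is thus an ideal of $C_0(\wh E)$, and the formula for $U_g$ shows that this ideal is $A_g$.

\begin{Thm}\label{algebras}
The assignment $s\mapsto v(s)=ss^*\delta_{\sigma(s)}$, with $v(0)=0$, induces isomorphisms
\[
C^*(S)\cong C^*(E)\rtimes G\qquad\text{and}\qquad C^*_r(S)\cong C^*(E)\rtimes_rG.
\]
\end{Thm}

\begin{proof}
If $\sigma(s)=g$ and $\sigma(u)=h$, then
\[
v(s)v(u)=\tau_g(s^*suu^*)\delta_{gh}=suu^*s^*\delta_{gh}=v(su),\qquad v(s)^*=s^*s\delta_{g\inv}=v(s^*).
\]
So $v$ extends to a $*$-homomorphism $C^*(S)\to A\rtimes G$.

Let $a$ be a linear combination of elements of $\sigma\inv(g)$, and write $v(a)=b\delta_g$. As $\sigma$ is idempotent pure, $a^*a$ is a linear combination of idempotents. Thus $(a^*a)\delta_1=v(a)^*v(a)=\tau_{g\inv}(b^*b)\delta_1$, and
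\[
\|a\|_{C^*(S)}^2=\|a^*a\|_{C^*(S)}\leq\|a^*a\|_{C^*(E)}=\|b\|_\infty^2 .
\]
Hence $v(a)\mapsto a$ is well defined, and it extends by continuity to a contraction $A_g\delta_g\to C^*(S)$. These maps respect products and adjoints of the elements $v(s)$, so by continuity their sum is a $*$-homomorphism on $A\rtimes_{\alg}G$. Its extension to $A\rtimes G$ is inverse to $v$, as one sees on generators. This proves the first isomorphism.

For $0\neq e\in E$, let $\chi_e$ be the character with $\chi_e(f)=1$ if and only if $e\leq f$. These characters are dense in $\wh E$, since a nonempty basic open set $D(e)\setminus(D(f_1)\cup\dots\cup D(f_n))$ contains $\chi_e$. If $s\geq e$, then $\sigma(s)=1$ and so $s$ is idempotent. It follows that
\[
\langle\Lambda_s\xi_e,\xi_e\rangle=\omega_{\chi_e}(v(s))\qquad(s\in S),
\]
both sides being $1$ when $s\geq e$ and $0$ otherwise. The space $\ell^2(S^\times)$ is the direct sum of the invariant subspaces $\ell^2(\{u\mid u^*u=e\})$, with cyclic vectors $\xi_e$. By uniqueness of the GNS representation, $\Lambda$ is unitarily equivalent to $\bigoplus_e\pi_{\chi_e}\circ v$. The second isomorphism now follows from \eqref{reduced}.
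\end{proof}

\section{Morita equivalence through a shift action}

Let $\p\colon S^\times\to T$ be a partial homomorphism to an inverse semigroup. It satisfies the \emph{Khoshkam--Skandalis condition}, or \emph{KS condition}, if for all $e,f\in E$ and $t\in T$ the set
\[
S(e,f,t)=\{s\in eSf\setminus\{0\}\mid\p(s)\leq t\}
\]
has a finite subset $F$ such that each element of $S(e,f,t)$ lies below an element of $F$. For an ordinary homomorphism this is the requirement in \cite[Definition~6.9]{MS} that every $\p|_{eSf}$ be coherent. In this section we assume that $\p$ is locally idempotent pure and satisfies the KS condition. Nothing from Section~3 is used.

Identify the subsets of $E\times T$ with the points of the compact metrizable space $\{0,1\}^{E\times T}$. For $t\in T$, the \emph{shift}
\[
t\cdot x=\{(e,u)\mid(e,ut)\in x\}
\]
is a continuous map of this space to itself. It fixes $\emptyset$, and $t'\cdot(t\cdot x)=(t't)\cdot x$. For $y\in Y$, define
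\[
j(y)=\{(e,t)\mid\text{there is $s\in S$ with $sy$ defined, $sy\in Y_e$ and $\p(s)\leq t$}\}.
\]
We call such an $s$ a \emph{witness} for $(e,t)\in j(y)$. Using $e$ as a witness, we see that
\begin{equation}\label{base}
(e,\p(e))\in j(y)\quad\text{whenever }y\in Y_e.
\end{equation}
In particular $j(y)\neq\emptyset$. The space we need is
\[
X=\{t\cdot j(y)\mid t\in T,\ y\in Y\}\setminus\{\emptyset\}\subseteq\{0,1\}^{E\times T},
\]
with the subspace topology. It is Hausdorff and second countable.

The first lemma uses neither of our two assumptions on $\p$.

\begin{Lemma}\label{shift}
Let $y\in Y$ and $t\in T$.
\begin{enumerate}
\item If $sy$ is defined and $\p(s)\leq t$, then $t\cdot j(y)=j(sy)$.
\item If $p\in T$ is idempotent and $p\cdot j(y)\neq\emptyset$, then there is $f\in E$ with $y\in Y_f$ and $\p(f)\leq p$. Moreover, $p\cdot j(y)=j(y)$.
\item If $(e,\p(e))\in t\cdot j(y)$, then there is $s$ with $\p(s)\leq t$, $sy\in Y_e$ and $t\cdot j(y)=j(sy)$.
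\end{enumerate}
\end{Lemma}

\begin{proof}
(1) If $a$ witnesses $(e,u)\in j(sy)$, then $as$ witnesses $(e,ut)\in j(y)$. Conversely, if $b$ witnesses $(e,ut)\in j(y)$, then $bs^*$ witnesses $(e,u)\in j(sy)$, because $bs^*(sy)=by$ and $\p(bs^*)\leq utt^*\leq u$.

(2) Let $b$ witness some $(e,up)\in j(y)$, and put $f=b^*b$. Then $y\in Y_f$ and $\p(f)\leq pu^*up\leq p$. Now apply (1) with $s=f$.

(3) A witness $s$ for $(e,\p(e)t)\in j(y)$ has $sy\in Y_e$ and $\p(s)\leq\p(e)t\leq t$. Apply (1) again.
\end{proof}

The shifts now give an action of $T$ on $X$. Let $\beta_t$ be the restriction of the shift by $t$ to the open set $\{x\in X\mid t\cdot x\neq\emptyset\}$. It is continuous, it takes values in $X$, and $\beta_t\beta_u=\beta_{tu}$ as partial maps. If $p$ is idempotent and $x=t\cdot j(y)$, then Lemma~\ref{shift}(2) gives
\[
p\cdot x=t\cdot\bigl((t^*pt)\cdot j(y)\bigr)\in\{x,\emptyset\}.
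\]
So $\beta_p$ is the identity on its domain. Since $t=tt^*t$, the maps $\beta_t$ and $\beta_{t^*t}$ have the same domain. Hence $\beta_t$ and $\beta_{t^*}$ are mutually inverse homeomorphisms between open subsets of $X$. The domains cover $X$, because $tt^*$ fixes $t\cdot j(y)$.

Local idempotent purity is used only through the next lemma.

\begin{Lemma}\label{pure}
Let $e\in E$.
\begin{enumerate}
\item If $y$ and $sy$ lie in $Y_e$ and $\p(s)$ is idempotent, then $[s,y]$ is a unit.
\item The map $j$ is injective on $Y_e$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) We have $[s,y]=[ese,y]$. The element $\p(ese)=\p(e)\p(s)\p(e)$ is idempotent, and hence so is $ese$.

(2) Let $y,z\in Y_e$ with $j(y)=j(z)$, and suppose that $z\in Y_f$. Then $(ef,\p(ef))\in j(y)$ by \eqref{base}. For a witness $s$, the element $\p(s)\leq\p(ef)$ is idempotent and $sy\in Y_{ef}=Y_e\cap Y_f$. By (1), $y=sy\in Y_f$. By symmetry, $y$ and $z$ lie in the same sets $Y_f$, so $y=z$.
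\end{proof}

The KS condition is needed only for the continuity of $j$.

\begin{Lemma}\label{topology}
The map $j\colon Y\to X$ is continuous and open, and $X$ is locally compact.
\end{Lemma}

\begin{proof}
If $y\in Y_f$ and $s$ witnesses $(e,t)\in j(y)$, then so does $esf$. Conversely, if $s\in S(e,f,t)$ is defined at $y$, then $y\in Y_f$ and $s$ is a witness. Thus
\[
\{y\in Y_f\mid(e,t)\in j(y)\}=\bigcup_{s\in S(e,f,t)}Y_{s^*s}.
\]
By the KS condition the union reduces to a finite one, so it is clopen. Each coordinate of $j$ is therefore continuous on each open set $Y_f$, and $j$ is continuous.

For $e\neq0$, \eqref{base} and Lemma~\ref{shift}(3) give
\[
j(Y_e)=\{x\in X\mid(e,\p(e))\in x\};
\]
here $j(Y_e)\subseteq X$ because $j(y)=\p(e)\cdot j(y)$ for $y\in Y_e$. This set is open in $X$. As $Y_e$ is compact and $X$ is Hausdorff, the continuous injection $j|_{Y_e}$ is a homeomorphism onto it. So $j$ is open, and each $j(y)$ has a compact neighbourhood in $X$. Every point of $X$ is the image of some $j(y)$ under some $\beta_t$, which is a homeomorphism between open sets. Hence $X$ is locally compact.
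\end{proof}

Thus $T\ltimes X$ is a second countable \'etale groupoid, and we can compare it with $S\ltimes Y$.

\begin{Prop}\label{weak}
The formula $\alpha[s,y]=[\p(s),j(y)]$ defines a weak equivalence $\alpha\colon S\ltimes Y\to T\ltimes X$.
\end{Prop}

\begin{proof}
If $sy$ is defined, then $\p(s)\cdot j(y)=j(sy)\neq\emptyset$ by Lemma~\ref{shift}(1). Since $\p$ preserves the order, $\alpha$ is a well-defined functor, equal to $j$ on units. It is continuous, because on $(s,Y_{s^*s})$ it is the composite of $d$, $j$ and $x\mapsto[\p(s),x]$.

\emph{The map $\overline\alpha$ is injective.} Suppose $\overline\alpha(\gamma)=\overline\alpha(\eta)$, and write $\gamma\inv\eta=[s,y]$. Then $sy=y$ and $[\p(s),j(y)]$ is a unit, so there is an idempotent $p\leq\p(s)$ with $p\cdot j(y)\neq\emptyset$. Lemma~\ref{shift}(2) gives $f$ with $y\in Y_f$ and $\p(f)\leq\p(s)$. Then $\p(sf)=\p(f)$ is idempotent, and $[s,y]=[sf,y]$ is a unit by Lemma~\ref{pure}(1). So $\gamma=\eta$.

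\emph{It maps onto $K$.} Let $(z,y,[t,j(y)])\in K$, so that $t\cdot j(y)=j(z)$. Choose $e$ with $z\in Y_e$. By \eqref{base} and Lemma~\ref{shift}(3), there is $s$ with $\p(s)\leq t$, $sy\in Y_e$ and $j(sy)=j(z)$. Then $sy=z$ by Lemma~\ref{pure}(2), and $\overline\alpha[s,y]=(z,y,[t,j(y)])$.

\emph{It is open.} For a basic open set $(s,U)$, we have
\[
\overline\alpha(s,U)=K\cap\bigl(Y_{ss^*}\times U\times(\p(s),X_{\p(s^*s)})\bigr).
\]
The inclusion from left to right is clear. For a point $(z,y,[\p(s),j(y)])$ of the right side, $z$ and $sy$ lie in $Y_{ss^*}$ and $j(z)=j(sy)$. So $z=sy$ by Lemma~\ref{pure}(2), which gives the other inclusion. This proves (W1).

The map in (W2) is onto, since $t\cdot j(y)\in X$ is the image of $(y,[t,j(y)]\inv)$. For open sets $U\subseteq Y$ and $V\subseteq T\ltimes X$, it sends the part of its domain lying in $U\times V$ onto $d(V\cap r\inv(j(U)))$. This set is open because $j$ and $d$ are open maps.
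\end{proof}

We have reached the Morita equivalence theorem. For an ordinary homomorphism and $Y=\wh E$, the following statement is \cite[Theorem~6.14]{MS}.

\begin{Thm}\label{morita}
Let $S$ and $T$ be countable inverse semigroups. Let $\p$ be a homomorphism or partial homomorphism from $S$ to $T$ that is locally idempotent pure and satisfies the KS condition. For each closed invariant $Y\subseteq\wh E$, there is an action of $T$ on a locally compact Hausdorff space $X$ such that:
\begin{enumerate}
\item $S\ltimes Y$ is Morita equivalent to $T\ltimes X$;
\item $C^*(S\ltimes Y)$ is strongly Morita equivalent to $C_0(X)\rtimes T$;
\item if $T$ is a group, $C^*_r(S\ltimes Y)$ is strongly Morita equivalent to $C_0(X)\rtimes_rT$.
\end{enumerate}
For $Y=\wh E$, these are statements about $\mathscr G(S)$, $C^*(S)$ and $C^*_r(S)$.
\end{Thm}

\begin{proof}
Proposition~\ref{weak} gives (1), and (2) follows from Theorem~\ref{quoted}(2),(3). If $T$ is a group, then $\beta$ is a global action and $T\ltimes X$ is its transformation groupoid, which is Hausdorff. By (W1), $S\ltimes Y$ is then Hausdorff too, and (3) follows in the same way. The last assertion is Theorem~\ref{quoted}(1).
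\end{proof}

Because we allowed partial homomorphisms and invariant subspaces, the consequences drawn in \cite[6.15--6.17]{MS} need no separate reduction argument.

\begin{Cor}
Let $\sigma$ be either the homomorphism of a locally $E$-unitary inverse semigroup $S$ onto its maximal group image $G$, or the partial homomorphism of a strongly $0$-$E$-unitary inverse semigroup $S$ to its universal group $G$. Suppose that $\sigma$ satisfies the KS condition. Then $G$ acts on a locally compact Hausdorff space $X$ so that $C^*(S)$ and $C^*_r(S)$ are strongly Morita equivalent to $C_0(X)\rtimes G$ and $C_0(X)\rtimes_rG$, respectively. In the second case the analogous statement holds for the algebras of $\mathscr G_{\mathrm{tight}}(S)$.
\end{Cor}

\begin{proof}
By Theorem~\ref{morita}, it suffices that $\sigma$ be locally idempotent pure. In the second case it is idempotent pure. In the first, every $eSe$ is $E$-unitary by definition. If $s\in eSe$ and $\sigma(s)=1$, then $s$ lies above an idempotent, which belongs to $eSe$, and so $s$ is idempotent.
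\end{proof}

As an illustration, take the bicyclic monoid $\langle a\mid a^*a=1\rangle$ and the map $\p(a^ma^{*n})=m-n$ to $\mathbb Z$. The idempotents are $e_n=a^na^{*n}$, and $\wh E=\{0,1,2,\dots,\infty\}$ with $k\in D(e_n)$ if and only if $n\leq k$. One finds $j(k)=\{(e_n,t)\mid n\leq k+t\}$. The shifts of these sets are given by the same formula with $k\in\mathbb Z\cup\{\infty\}$. So $X=\mathbb Z\cup\{\infty\}$ with the translation action, which is the familiar model for the Toeplitz algebra up to Morita equivalence.

\end{document}
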